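\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A^*}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{Bootstrap percolation on arbitrary stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}
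\maketitle

\begin{abstract}
We study bootstrap percolation on the stochastic block model (SBM), with no restriction on the number of communities, their sizes, the edge probabilities or the number of seeds. We show that the final number of active nodes lies, up to an error $\eps g$, between the least solutions of two $\eps$-perturbations of a deterministic equation, except with probability $C\e^{-c\eps^2g}$. Here $g$ is an explicit scale, which on the Erd\H{o}s--R\'enyi graph has the order of the critical number of seeds, and $c,C$ depend only on the activation threshold. Communities may be single nodes, so the bound applies to every random graph with independent edges. For a fixed number of comparable communities we go further: we settle the critical regime, where the percolation probability has a Gaussian profile, and we find the exact exponential rates in the sub-critical and super-critical regimes.
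\end{abstract}

\section{Introduction}

In bootstrap percolation some nodes of a graph, the seeds, are active from the start, and any other node turns active, permanently, once $r\geq2$ of its neighbors are active. The basic problem is to determine how many nodes are active in the end.

The process goes back to \cite{CLR}. On the Erd\H{o}s--R\'enyi graph it is well understood. Janson, {\L}uczak, Turova and Vallier \cite{JLTV} located the critical number of seeds and showed that the transition takes place in a Gaussian window. Exponential error bounds were given in \cite{KM}, and exact exponential rates in \cite{AK} (sub-critical case) and \cite{TGL19} (super-critical case). Recently Rodionov \cite{R1,R2} obtained thresholds and windows for node-dependent $r$, on Erd\H{o}s--R\'enyi graphs and on graphs with nearly equal degrees.

Less is known on inhomogeneous graphs. For bounded average degree, laws of large numbers were proved for rank-one kernels in \cite{AFP,DMP} and for general kernels in \cite{DL}. Outbreaks driven by hubs in Chung--Lu graphs were analyzed in \cite{FKKM}. The work closest to ours is that of Torrisi, Garetto and Leonardi on the stochastic block model (SBM). In \cite{TGL18} they proved a sharp phase transition for a fixed number $k$ of communities of comparable sizes and comparable internal densities, assuming that the model is assortative and that the rescaled edge probabilities converge to an irreducible matrix. In \cite{TGL23} they removed assortativity for $k=2$. In both papers the error exponent is an unspecified positive constant, and the behavior in the critical regime is not determined.

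In this paper we improve the main theorems of \cite{TGL18,TGL23} in three ways.
\begin{itemize}
\item We remove the structural assumptions. Theorem \ref{th:main} is a non-asymptotic inequality valid for every SBM. For well-connected models it gives the phase transition for any $k\leq n$, with a window of optimal order (Theorem \ref{th:phase}).
\item For any fixed $k$, assortative or not, we determine the percolation probability throughout the critical window (Theorem \ref{th:window}).
\item In the same setting we find the best possible error exponents (Theorem \ref{th:ldp}).
\end{itemize}
We do not explore the graph one node at a time, so we need no rule for choosing the next community. We use independent random thresholds instead, an idea due to Sellke \cite{Sellke} and related to the constructions in \cite{Scalia,KKT}. The new ingredient is a comparison between the active set and a set with independent memberships, in which the communities that behave atypically are controlled on average. This avoids a union bound over communities or over time scales.

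Two limitations should be stated. Theorem \ref{th:main} is informative only when its scale $g$ is large, which typically fails in the presence of hubs such as those in \cite{FKKM}. Also, for growing $k$ we obtain the order of the window and of the exponent, but not the exact constants.

Section \ref{sec:SBM} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:disc} discusses their consequences and their sharpness. Section \ref{sec:proofs} contains the proofs.

\section{The stochastic block model}\label{sec:SBM}

\subsection{Description of the model}

The $n$ nodes are split into communities $G_1,\ldots,G_k$ of sizes $n_1,\ldots,n_k\geq1$. Two distinct nodes, one in $G_i$ and one in $G_j$, are joined with probability $q_{ij}=q_{ji}$, independently of all other pairs. We put
\[
q:=(q_{ij}),\qquad m_i:=\max_jq_{ij},\qquad p:=\max_im_i,
\]
and we assume $m_i>0$, since communities of isolated nodes play no role. The set $\cS$ of seeds has $a_i$ nodes in $G_i$. It is chosen independently of the edges, so by symmetry we treat it as fixed. The integer $r\geq2$ is fixed throughout.

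For a set of nodes $\cB$, the bold letter $\bB$ denotes the vector $(|\cB\cap G_i|)_{i\leq k}$. The final active set is $\cA$, its vector is $\bA$, and its size is $A^*$. For vectors, $|x|:=\sum_i|x_i|$ and $\one:=(1,\ldots,1)$. Inequalities between vectors, strict or not, hold in every component.

Let $\psi(s):=P(\mathrm{Po}(s)\geq r)$ for $s\geq0$, and $\psi(s):=0$ for $s<0$. This is the distribution function of a sum of $r$ independent standard exponential variables. For an integer vector $u\geq0$ let
\[
F_i(u):=P\Big(\sum_{j}\mathrm{Bin}(u_j,q_{ij})\geq r\Big),
\]
with independent binomials. Give the nodes $v\notin\cS$ independent thresholds $\tau_v$ with distribution function $\psi$. Call a set $\cB\supseteq\cS$ \emph{closed} if
\[
\psi(\tau_v)>F_i(\bB)\qquad\text{for all $i$ and all $v\in G_i\setminus\cB$}.
\]
The next proposition is a version of the constructions in \cite{Sellke,KKT}. We prove it in Subsection \ref{ss:prop}.

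\begin{Proposition}\label{pr:sellke}
There is a smallest closed set, and it has the same law as $\cA$.
\end{Proposition}

From now on $\cA$ denotes this set. Its deterministic counterpart is defined through the map
\[
M_i(x):=a_i+(n_i-a_i)\,\psi\big((qx)_i\big),\qquad x\in[0,\infty)^k.
\]
For $t>0$, we let $x(t)$ be the least solution of
\begin{equation}\label{eq:mf}
x=t\,M(x).
\end{equation}
Here and later we use the following standard fact. If a continuous non-decreasing self-map $\Psi$ of $[0,\infty)^k$ satisfies $\Psi(y)\leq y$, then its iterates from $0$ increase to its least fixed point, which is at most $y$. In particular $x(t)$ exists and is non-decreasing in $t$. Note that $x(t)/t$ solves $x=M(x)$ with $q$ replaced by $tq$.

\subsection{Model assumptions}

We work at three levels of generality.

\step{Arbitrary models.} A pair $(\cW,g)$, with $\cW\subset[0,1]^k$ finite and $g>0$, is \emph{admissible} if
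\begin{gather}
\text{for every $i$ there is $w\in\cW$ such that $q_{ij}\leq m_iw_j$ for all $j$},\label{eq:cover}\\
\sum_jw_jn_jm_j^r\leq g^{1-r}\qquad\text{for every $w\in\cW$}.\label{eq:scale}
\end{gather}
This does not restrict the model, because the pair
\begin{equation}\label{eq:basic}
\cW=\{\one\},\qquad g=\Big(\sum_jn_jm_j^r\Big)^{-1/(r-1)}
\end{equation}
is always admissible. It remains so if $g$ is decreased, or if other vectors of $[0,1]^k$ are added to $\cW$.

\step{Well-connected models.} For $\delta\in(0,1]$, the model is \emph{$\delta$-connected} if
\begin{equation}\label{eq:cut}
\sum_{i,j}q_{ij}\,x_j(n_i-x_i)\geq\delta p\,|x|\,(n-|x|)\qquad\text{for all }x\in\prod_i[0,n_i].
\end{equation}
This holds, for instance, if $q_{ij}\geq\delta p$ for all $i,j$. For such models we always take
\begin{equation}\label{eq:g}
g:=(np^r)^{-1/(r-1)},\qquad\text{so that}\qquad pg=(np)^{-1/(r-1)},\qquad g/n=(np)^{-r/(r-1)}.
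\end{equation}
The pair $(\{\one\},g)$ is then admissible.

\step{Regular sequences.} A sequence of models with $n\to\infty$ is \emph{regular} if $k$ is fixed, $np\to\infty$, $np^r\to0$ and, with $g$ as in \eqref{eq:g},
\[
n_i/n\to\nu_i>0,\qquad q/p\to Q\text{ irreducible},\qquad a/g\to\alpha\neq0.
\]
Then $g\to\infty$, $pg\to0$ and $g/n\to0$. All the sequences considered in \cite{TGL18,TGL23} are regular. For $x\in[0,\infty)^k$ we define
\[
f_i(x):=\frac{\nu_i}{r!}(Qx)_i^r,\qquad\rho(x):=\alpha+f(x)-x,\qquad\Delta:=\min_{x\geq0}\max_i\rho_i(x).
\]
The minimum exists because $\max_i\rho_i(x)\to\infty$ as $|x|\to\infty$. The sequence is \emph{sub-critical}, \emph{critical} or \emph{super-critical} according to whether $\Delta<0$, $\Delta=0$ or $\Delta>0$. If $\Delta\leq0$, we denote by $z$ the least zero of $\rho$.

\section{Main results}\label{sec:main}

\subsection{Known results on the SBM: a quick review}

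In our notation, the main theorems of \cite{TGL18} concern regular sequences with $q_{ij}\leq\min\{q_{ii},q_{jj}\}$. They state that for every $\eps>0$ there is $c(\eps)>0$ such that
\begin{align}
P\big(\big|A^*/g-|z|\big|>\eps\big)&=O(\e^{-c(\eps)g})&&\text{in the sub-critical case},\label{eq:oldsub}\\
P\big(|A^*/n-1|>\eps\big)&=O(\e^{-c(\eps)g})&&\text{in the super-critical case}.\label{eq:oldsup}
\end{align}
The regimes are defined differently there. We check in Subsection \ref{ss:compare} that the definitions agree.

\subsection{Phase transition on an arbitrary SBM}

Throughout the paper $c:=1/28800$ and $C:=\max\{302,\e^r\}$. These values are not optimized.

\begin{Theorem}\label{th:main}
Consider any SBM, any numbers of seeds, any admissible pair $(\cW,g)$ and any $\eps\in(0,1)$. With probability at least $1-C|\cW|\e^{-c\eps^2g}$,
\[
w\cdot x(1-\eps)-\eps g\ \leq\ w\cdot\bA\ \leq\ w\cdot x(1+\eps)+\eps g\qquad\text{for all }w\in\cW.
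\]
In particular, with $g$ as in \eqref{eq:basic},
\[
P\Big(|x(1-\eps)|-\eps g\leq A^*\leq|x(1+\eps)|+\eps g\Big)\geq1-C\e^{-c\eps^2g}.
\]
\end{Theorem}

Taking $k=n$ gives a statement about any seed set in any graph with independent edges of probabilities $p_{uv}$. For fixed $\eps$ the error probability vanishes under the single condition $\sum_v\max_up_{uv}^r\to0$.

For well-connected models the transition is located by
\[
t_c:=\sup\{t>0:\ |x(t)|\leq tn/2\}\qquad(\sup\emptyset:=0),
\]
the critical multiplier of the edge probabilities.

\begin{Theorem}\label{th:phase}
Let $\delta\in(0,1]$ and $\zeta\in(0,1)$. There are constants $L=L(r,\delta)$ and $d=d(r,\delta,\zeta)$ such that the following holds for every $\delta$-connected SBM with $np\geq d$.
\begin{itemize}
\item[$(i)$] If $t_c>1+\kappa$ and $0<\eps\leq\kappa<1$, then $|x(1)|\leq Lg$ and
\[
P\Big(\big|A^*-|x(1)|\big|>L\eps g/\kappa\Big)\leq C\e^{-c\eps^2g}.
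\]
\item[$(ii)$] If $t_c<1-\eps$ and $0<\eps\leq1/2$, then
\[
P\big(A^*<(1-2\eps-\zeta)n\big)\leq C\e^{-c\eps^2g}.
\]
\end{itemize}
\end{Theorem}

Suppose that $\delta$ is fixed, $np\to\infty$ and $np^r\to0$. Then, with probability tending to one, $A^*=O(g)$ if $(t_c-1)\sqrt g\to+\infty$, and $A^*=n-o(n)$ if $(t_c-1)\sqrt g\to-\infty$. This requires no bound on $k$ and no convergence of the parameters.

\subsection{The critical window and the exact exponents}

Consider a critical regular sequence. By Lemma \ref{le:limit} there is a unique probability vector $\ell$ with $\ell^{\mathsf T}Df(z)=\ell^{\mathsf T}$, where $Df$ is the Jacobian matrix of $f$. Put
\[
\sigma^2:=\sum_i\ell_i^2f_i(z)>0,\qquad\Delta_n:=\min_{u\geq0,\ |u|\leq2|z|g}\ \max_i\big(M_i(u)-u_i\big),
\]
the minimum being over real vectors. Let $\Phi$ be the standard normal distribution function.

\begin{Theorem}\label{th:window}
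For every critical regular sequence and every $\eps\in(0,1)$,
\[
P\big(A^*>(1-\eps)n\big)=\Phi\Big(\frac{\Delta_n}{\sigma\sqrt g}\Big)+o(1),\qquad
P\big(|\bA/g-z|\leq\eps\big)=1-\Phi\Big(\frac{\Delta_n}{\sigma\sqrt g}\Big)+o(1).
\]
\end{Theorem}

For $k=1$ this is the Gaussian window of \cite[Theorem 3.6]{JLTV}.

We turn to the exponents. Let $H(s):=1-s+s\log s$, with $H(0):=1$. For $x\geq\alpha$ put
\[
I(x):=\sum_if_i(x)\,H\Big(\frac{x_i-\alpha_i}{f_i(x)}\Big).
\]
A term with $f_i(x)=0$ is $0$ if $x_i=\alpha_i$ and $\infty$ otherwise. A \emph{profile} is a vector $\varphi=(\varphi_1,\ldots,\varphi_k)$ of absolutely continuous non-decreasing functions on $[0,\infty)$ that vanish at $0$. Its cost is
\[
\Lambda(\varphi):=\sum_i\int_0^\infty H(\varphi_i'(s))\,\mathrm ds.
\]
We write $\varphi(f(x)):=(\varphi_i(f_i(x)))_i$. Let $z^\varphi$ be the least solution of $x=\alpha+\varphi(f(x))$, with $|z^\varphi|:=\infty$ if there is none. Finally, set
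\[
J_-(y):=\inf\{I(x):\ x\geq\alpha,\ |x|\leq y\},\qquad J_+(y):=\inf\{\Lambda(\varphi):\ |z^\varphi|>y\}.
\]

\begin{Theorem}\label{th:ldp}
Consider a regular sequence.
\begin{itemize}
\item[$(i)$] For every $y>|\alpha|$,
\[
\lim\frac1g\log P(A^*\leq yg)=-J_-(y),\qquad\lim\frac1g\log P(A^*\geq yg)=-J_+(y).
\]
\item[$(ii)$] For large $y$ the functions $J_\pm$ take finite constant values $J_\pm(\infty)$. For every $\eps\in(0,1)$,
\[
\lim\frac1g\log P\big(A^*\leq(1-\eps)n\big)=-J_-(\infty),\qquad\lim\frac1g\log P\big(A^*\geq(1-\eps)n\big)=-J_+(\infty).
\]
\item[$(iii)$] If $\Delta<0$, then $J_-(y)>0$ for $|\alpha|<y<|z|$, and $J_+(y)>0$ for $y>|z|$. If $\Delta>0$, then $J_-(\infty)>0$.
\end{itemize}
The limits in $(i)$ and $(ii)$ are unchanged if the inequalities defining the events are made strict.
\end{Theorem}

Hence the supremum of the valid constants $c(\eps)$ in \eqref{eq:oldsub} is
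\[
\min\{J_-(|z|-\eps),\,J_+(|z|+\eps)\}\qquad\text{for }0<\eps<|z|-|\alpha|.
\]
In \eqref{eq:oldsup} it is $\inf_{x\geq\alpha}I(x)$, for every $\eps\in(0,1)$. For $k=1$ the rates are due to \cite{AK,TGL19}.

\subsubsection{An informal description of the proofs}

Fix a deterministic vector $y$, and let $\cR$ consist of the seeds and of the nodes $v\in G_i$ with $\tau_v\leq(qy)_i$. Nodes belong to $\cR$ independently, and $E\bR=M(y)$. The influence $(q\bR)_i$ of $\cR$ on $G_i$ equals its mean, up to a relative error of order $\eps$ and an additive error $K_im_i$, where $K_i$ has an exponential tail. If $k$ is large, some of the $K_i$ will be large. However, an additive error $D$ changes the state of a node with probability only $O(\eps^{1-r}D^r)$. So all that matters is the sum $\sum_in_i(K_im_i)^r$, and Markov's inequality controls it. For the upper bound we enlarge $\cR$ slightly and obtain a closed set. For the lower bound we move $y$ along a continuous path and show that $\cR\setminus\cA$ cannot become large.

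For fixed $k$, the process stops early exactly when a random perturbation of $\rho$ is non-positive somewhere. At criticality only the component of the perturbation along $\ell$ matters, which gives Theorem \ref{th:window}. Large perturbations are described by profiles, which gives Theorem \ref{th:ldp}.

\section{Consequences and sharpness of the results}\label{sec:disc}

\subsection{The three regimes and the sub-critical exponent}\label{ss:compare}

Up to a rescaling of the coordinates, $\rho$ is the function used in \cite{TGL18}. There it is restricted to the region where $\partial\rho_i/\partial x_i\leq0$ for all $i$. Sub-criticality is shown to mean that $\rho<0$ somewhere in this region, and super-criticality that $\rho$ has no zero in it. The restriction is immaterial. Indeed, for $h\geq0$ the least point with $\rho\leq-h\one$, if there is one, satisfies $\rho=-h\one$. It lies in the region, since otherwise one of its coordinates could be lowered. So the regimes of \cite{TGL18} are given by the sign of $\Delta$.

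For small $\eps$, the optimal exponent in \eqref{eq:oldsub} involves only the explicit function $I$.

\begin{Proposition}\label{pr:explicit}
If $\Delta<0$, there is a neighborhood $\cU$ of $z$ such that, for all $y>|z|$ close enough to $|z|$,
\[
J_+(y)=\inf\{I(x):\ x\in\cU,\ |x|>y\}.
\]
\end{Proposition}

\subsection{Sharpness of Theorem \ref{th:main}}

The order $\eps^2g$ of the exponent is optimal. If $\Delta<0$, then $I$ is smooth near $z$ and takes its minimum value $0$ there. Thus $J_-(|z|-\eps)=O(\eps^2)$, which matches Theorem \ref{th:phase}$(i)$.

The relative width $g^{-1/2}$ of the window is also optimal. Adding $s\sqrt g$ seeds to each community of a critical regular sequence changes $\Delta_n$ by $(s+o(1))\sqrt g$. By Theorem \ref{th:window}, this is the scale on which the percolation probability passes from $0$ to $1$.

Finally, the factor $|\cW|$ cannot be dropped. Take $k$ disjoint copies of a sub-critical regular sequence with one community of size $n_1$. The $k$ unit vectors and $g=(n_1p^r)^{-1/(r-1)}$ form an admissible pair, so Theorem \ref{th:main} is effective for $\log k=o(g)$. For small fixed $\eps$ we have $x_i(1+\eps)=O(g)=o(n_1)$. But if $k\geq\e^{2J_+(\infty)g}$, Theorem \ref{th:ldp} shows that, with probability tending to one, some copy has at least $n_1/2$ active nodes.

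\subsection{An example: two weakly coupled communities}

It is remarked in \cite{TGL23} that one community may percolate without the other when $q_{12}=o(p)$. Theorem \ref{th:main} tells exactly when. Let $n_1=n_2$ and $q_{11}=q_{22}=p$, with $np\to\infty$ and $np^r\to0$. Let
\[
a_c:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{n_1p^r}\Big)^{1/(r-1)}
\]
be the critical number of seeds for one community. Take $a_1=\lceil2a_c\rceil$, $a_2=0$ and $q_{12}=\gamma pa_c/n_1$, with $\gamma>0$ fixed. For $t$ near $1$ we have $x_1(t)=(t-o(1))n_1$. In the variable $y=x_2+q_{12}x_1/p$, the second equation of \eqref{eq:mf} becomes
\[
y=t\big((\gamma-o(1))a_c+n_2\psi(py)\big).
\]
Asymptotically this is the equation of a single community with $\gamma a_c$ seeds. Apply Theorem \ref{th:main} with $\cW=\{(1,1),(1,0),(0,1)\}$. With probability tending to one, almost all of $G_1$ becomes active, while $G_2$ ends with $O(a_c)$ active nodes if $\gamma<1$ and with $n_2-o(n_2)$ if $\gamma>1$.

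\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use two Chernoff bounds for a sum $X$ of independent $[0,1]$-valued variables:
\begin{equation}\label{eq:chernoff}
P(X>b)\leq\e^{-b/2}\ \text{ if }EX\leq b/4,\qquad P(X\leq EX-h)\leq\e^{-h^2/(2EX)}\ \text{ if }h\geq0.
\end{equation}
The first follows from $E\e^X\leq\e^{(\e-1)EX}$. The lemmas below are proved in Subsection \ref{ss:lemmas}. Theorem \ref{th:main} needs only the first three.

\begin{Lemma}\label{le:poisson}
If $m_i<1$, then for every integer vector $u\geq0$,
\[
\psi\big((qu)_i-(r-1)m_i\big)\leq F_i(u)\leq\psi\big((qu)_i/(1-m_i)\big).
\]
\end{Lemma}

\begin{Lemma}\label{le:hazard}
Let $\tau$ have distribution function $\psi$, let $\eta\in(0,1)$ and let $s,D\geq0$. If $s'\leq(1-\eta)s+D$, then $P(\tau\leq s'\mid\tau>s)\leq\eta^{1-r}D^r$.
\end{Lemma}

\begin{Lemma}\label{le:max}
Let $T_v$ be finitely many independent $[0,\infty]$-valued variables, and let $\gamma_v\in[0,1]$. For $s\in[0,1]$ put $Y(s):=\sum_v\gamma_v1\{T_v\leq s\}$ and $\mu(s):=EY(s)$.
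\begin{itemize}
\item[$(i)$] For $h\geq0$ and $0<\theta\leq1/2$, with $\sup\emptyset:=0$,
\[
E\exp\Big(\theta\sup_{s:\,\mu(s)\leq h}|Y(s)-\mu(s)|\Big)\leq4\e^{4\theta^2h}.
\]
\item[$(ii)$] For $\eta\in(0,1)$, the variable $K:=\sup_s\big(|Y(s)-\mu(s)|-\eta\mu(s)\big)_+$ satisfies $E\e^{\eta K/8}\leq75$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{le:gap}
Let $\zeta\in(0,1)$.
\begin{itemize}
\item[$(i)$] There is $L_\zeta$, depending only on $r,\delta,\zeta$, with the following property. In a $\delta$-connected model, let $x\in\prod_i[0,n_i]$ satisfy $L_\zeta g\leq|x|\leq(1-\zeta)n$, and put $\cK(x):=\{i:(qx)_i\geq\delta p|x|/2\}$. Then
\[
\sum_{i\in\cK(x)}\big(n_i\psi((qx)_i/2)-x_i\big)\geq\delta\zeta|x|/4.
\]
\item[$(ii)$] A regular sequence is $\delta$-connected for some fixed $\delta$ and all large $n$. For $L\geq L_\zeta$,
\[
\limsup\frac1g\log P\big(Lg\leq A^*\leq(1-\zeta)n\big)\leq-\delta^2\zeta^2L/64.
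\]
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{le:limit}
Consider a regular sequence.
\begin{itemize}
\item[$(i)$] If $x\geq\alpha+\eta f(x)$ for some $\eta>0$, then $x>0$ and $f(x)>0$.
\item[$(ii)$] If $\Delta<0$, then $\rho<0$ at points arbitrarily close to $z$, and $Df(z)$ has spectral radius less than $1$.
\item[$(iii)$] If $\Delta=0$, then $z$ is the only point where $\rho\leq0$. Exactly one probability vector $\ell$ satisfies $\ell^{\mathsf T}Df(z)=\ell^{\mathsf T}$, and $\ell>0$.
\end{itemize}
\end{Lemma}

\subsection{Proof of Theorem \ref{th:main}}

Put $\eta:=\eps/5$ and $b:=\eta g/144$, so that $\eta b/8=c\eps^2g$. Since $C\geq\e^r$, we may assume $\eta b/8\geq r$. Then $b\geq r$ and $g\geq\eta^{-2}$. Choose $i,j$ with $q_{ij}=p$. Then $m_i=m_j=p$, and \eqref{eq:cover} gives $w\in\cW$ with $w_j=1$. So \eqref{eq:scale} yields
\begin{equation}\label{eq:psmall}
p\leq g^{-(r-1)/r}\leq g^{-1/2}\leq\eta.
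\end{equation}
Call a set $\cB$ \emph{small} if $w\cdot\bB\leq b$ for all $w\in\cW$. By \eqref{eq:cover}, a small set satisfies $(q\bB)_i\leq bm_i$ for all $i$. The proof has three steps.

\step{Step 1: reference sets.} Let $y:[0,1]\to[0,\infty)^k$ be deterministic, continuous and non-decreasing. Put $\lambda(s):=qy(s)$ and
\[
\cR(s):=\cS\cup\bigcup_i\{v\in G_i\setminus\cS:\ \tau_v\leq\lambda_i(s)\}.
\]
The times at which the nodes enter $\cR(\cdot)$ are independent, and $E\bR(s)=M(y(s))$. For each $i$, apply Lemma \ref{le:max}$(ii)$ with $\gamma_v=q_{ij}/m_i$ for $v\in G_j$. Call the resulting variable $K_i'$, and put $K_i:=\max\{K_i',b\}$. Then, for all $i$ and $s$,
\begin{equation}\label{eq:pressure}
\big|(q\bR(s))_i-(qM(y(s)))_i\big|\leq\eta\,(qM(y(s)))_i+K_im_i.
\end{equation}
Let $\cE$ be the event that, for all $w\in\cW$ and all $s$,
\begin{gather}
\big|w\cdot\bR(s)-w\cdot M(y(s))\big|\leq\eta\,w\cdot M(y(s))+b,\label{eq:count}\\
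\eta^{1-r}\sum_iw_in_i(3K_im_i)^r\leq b/8.\label{eq:average}
\end{gather}
We claim that
\begin{equation}\label{eq:good}
P(\cE^c)\leq150\,|\cW|\,\e^{-\eta b/8}.
\end{equation}

Fix $w$. By Lemma \ref{le:max}$(ii)$ with $\gamma_v=w_j$ for $v\in G_j$, the probability that \eqref{eq:count} fails for some $s$ is at most $75\e^{-\eta b/8}$. Next, $h^r\leq\e^{r(h-1)}\leq\e^{\eta b(h-1)/8}$ for $h\geq1$. Hence
\[
(K_i/b)^r\leq1+\e^{\eta(K_i'-b)/8}.
\]
By \eqref{eq:scale}, the numbers $\pi_i:=g^{r-1}w_in_im_i^r$ have sum at most $1$. Markov's inequality gives
\[
P\Big(\sum_i\pi_i(K_i/b)^r>2\Big)\leq E\sum_i\pi_i\e^{\eta(K_i'-b)/8}\leq75\e^{-\eta b/8}.
\]
Outside this event the left side of \eqref{eq:average} is at most $2(3b)^r(\eta g)^{1-r}=6b/48^{r-1}\leq b/8$. This proves \eqref{eq:good}.

\step{Step 2: the upper bound.} Take the constant path $y=x(1+\eps)$ and drop $s$ from the notation. Then $M(y)=y/(1+\eps)$, and both $\cE$ and the $K_i$ are determined by $\cR$. Put
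\[
\lambda_i':=\frac{(q\bR)_i+bm_i}{1-\eta},\qquad\cB:=\bigcup_i\{v\in G_i\setminus\cR:\ \tau_v\leq\lambda_i'\}.
\]
Since $\eta\leq1/5$, we have $1+\eta\leq(1+5\eta)(1-\eta)^2$. So \eqref{eq:pressure} and $b\leq K_i$ give
\[
\lambda_i'\leq(1-\eta)\lambda_i+3K_im_i.
\]
Given $\cR$, the thresholds of the nodes outside $\cR$ are independent, and those in $G_i$ are conditioned to exceed $\lambda_i$. Lemma \ref{le:hazard} and \eqref{eq:average} show that $E[w\cdot\bB\mid\cR]\leq b/8$ on $\cE$, for every $w\in\cW$. By \eqref{eq:chernoff} and \eqref{eq:good}, with probability at least $1-151|\cW|\e^{-\eta b/8}$ the event $\cE$ occurs and $\cB$ is small.

Suppose this happens. By \eqref{eq:psmall}, every $v\in G_i\setminus(\cR\cup\cB)$ satisfies
\[
\tau_v>\lambda_i'\geq(q(\bR+\bB))_i/(1-m_i).
\]
By Lemma \ref{le:poisson}, $\cR\cup\cB$ is closed, so it contains $\cA$. By \eqref{eq:count},
\[
w\cdot\bA\leq\frac{1+\eta}{1+\eps}\,w\cdot y+2b\leq w\cdot x(1+\eps)+\eps g\qquad\text{for all }w\in\cW.
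\]

\step{Step 3: the lower bound.} Let $y^0:=0$ and $y^{j+1}:=(1-\eps)M(y^j)$, so that $y^j\uparrow x(1-\eps)$. Define $y(1-2^{-j}):=y^j$, interpolate linearly, and put $y(1):=x(1-\eps)$. Since $M$ is non-decreasing,
\begin{equation}\label{eq:subsol}
y(s)\leq(1-\eps)M(y(s))\leq(1-\eta)^2M(y(s))\qquad\text{for all }s.
\end{equation}
We use Step 1 with this path.

Define $\lambda_i^*\geq0$ by $\psi(\lambda_i^*)=F_i(\bA)$. For a fixed set $\cB\supseteq\cS$, the event $\{\cA=\cB\}$ is the intersection of two events:
\begin{itemize}
\item $\cB$ is closed;
\item every set $\cB'$ with $\cS\subseteq\cB'\subsetneq\cB$ violates the definition of a closed set at some node of $\cB\setminus\cB'$.
\end{itemize}
Indeed, if $\cB$ is closed, the monotonicity of $F_i$ rules out a violation by $\cB'$ outside $\cB$. The second event depends only on the thresholds in $\cB$. Hence, given $\cA$, the thresholds outside $\cA$ are independent, and those in $G_i$ are conditioned to exceed $\lambda_i^*$.

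Let $\cB(s):=\cR(s)\setminus\cA$ and
\[
\beta(s):=\max_{w\in\cW}E[w\cdot\bB(s)\mid\cA]
=\max_{w\in\cW}\sum_iw_i\,|G_i\setminus\cA|\,\frac{\big(\psi(\lambda_i(s))-\psi(\lambda_i^*)\big)_+}{1-\psi(\lambda_i^*)}.
\]
This function is continuous and $\beta(0)=0$. Let $s_*$ be the first $s$ with $\beta(s)=b/4$, and let $s_*:=1$ if there is none. Then $s_*$ is a function of $\cA$ and $\beta(s_*)\leq b/4$. Apply \eqref{eq:chernoff} conditionally on $\cA$, and then \eqref{eq:good}. With probability at least $1-151|\cW|\e^{-\eta b/8}$, the set $\cB(s_*)$ is small and $\cE$ occurs.

Fix an outcome for which this happens. We use in turn Lemma \ref{le:poisson}, the smallness of $\cB(s_*)$ together with $r\leq b$, and \eqref{eq:pressure} together with \eqref{eq:subsol}:
\[
\lambda_i^*\geq(q\bA)_i-(r-1)m_i\geq(q\bR(s_*))_i-2bm_i\geq\frac{\lambda_i(s_*)}{1-\eta}-3K_im_i.
\]
Thus $\lambda_i(s_*)\leq(1-\eta)\lambda_i^*+3K_im_i$. Lemma \ref{le:hazard}, applied to these numbers, bounds the $i$th fraction in $\beta(s_*)$ by $\eta^{1-r}(3K_im_i)^r$. So \eqref{eq:average} gives $\beta(s_*)\leq b/8$, which forces $s_*=1$. By \eqref{eq:count} and \eqref{eq:subsol},
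\[
w\cdot\bA\geq w\cdot\bR(1)-b\geq(1-\eta)\,w\cdot M(y(1))-2b\geq w\cdot x(1-\eps)-\eps g
\]
for all $w\in\cW$. Adding the error probabilities of Steps 2 and 3 completes the proof.\eop

\subsection{Proof of Theorem \ref{th:phase}}

The vector $u(t):=x(t)/t=M(x(t))$ lies in $\prod_i[0,n_i]$ and is non-decreasing in $t$. For $t\geq1/2$ it satisfies $u_i\geq n_i\psi((qu)_i/2)$ for all $i$. By Lemma \ref{le:gap}$(i)$,
\begin{equation}\label{eq:dich}
|u(t)|\notin[L_{\zeta'}g,(1-\zeta')n]\qquad\text{for all }t\geq1/2,\ \zeta'\in(0,1).
\end{equation}

\step{Proof of $(i)$.} We have $|u(1+\kappa)|\leq n/2$, so $|x(1+\kappa)|\leq2L_{1/2}g$. The function $\psi$ is convex on $[0,r-1]$. By \eqref{eq:g}, if $d$ is large, each $M_i$ is therefore convex on $\{0\leq x\leq x(1+\kappa)\}$. Put
\[
s:=\frac{2\eps(1+\kappa)}{(1+\eps)(\kappa+\eps)}\leq\min\Big\{1,\frac{4\eps}\kappa\Big\},\qquad\text{so that}\qquad\frac{1-s}{1-\eps}+\frac s{1+\kappa}=\frac1{1+\eps}.
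\]
Let $y:=(1-s)x(1-\eps)+sx(1+\kappa)$. By convexity, and since $x(1-\eps)\leq x(1+\kappa)$,
\[
M(y)\leq\frac{1-s}{1-\eps}\,x(1-\eps)+\frac s{1+\kappa}\,x(1+\kappa)\leq\frac y{1+\eps}.
\]
Hence $x(1+\eps)\leq y$, and $|x(1+\eps)|-|x(1-\eps)|\leq8L_{1/2}\eps g/\kappa$. Theorem \ref{th:main} gives the claim with $L=8L_{1/2}+1$.

\step{Proof of $(ii)$.} If $d$ is large, then $g\leq n$ and $L_\zeta g\leq n/2$. Since $|u(1-\eps)|>n/2$, relation \eqref{eq:dich} gives $|x(1-\eps)|>(1-\eps)(1-\zeta)n$. Now apply Theorem \ref{th:main}.\eop

\subsection{Proof of Theorem \ref{th:window}}\label{ss:window}

\step{Step 1: a random version of $\rho$.} This step applies to every regular sequence. Define
\begin{gather*}
N_i(s):=\frac1g\,\Big|\Big\{v\in G_i\setminus\cS:\ \psi(\tau_v)\leq\frac{sg}{n_i-a_i}\Big\}\Big|,\qquad f_i^n(x):=\frac{n_i-a_i}g\,F_i(\lfloor gx\rfloor),\\
\hat\rho^n_i(x):=\frac{a_i}g+N_i(f_i^n(x))-x_i,\qquad\rho^n(x):=\frac{M(gx)}g-x.
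\end{gather*}
Since $\cA$ is closed, $\hat\rho^n(\bA/g)\leq0$. Conversely, suppose $\hat\rho^n(x)\leq0$. The seeds and the nodes $v\in G_i$ with $\psi(\tau_v)\leq F_i(\lfloor gx\rfloor)$ form a set with integer vector $g(x+\hat\rho^n(x))\leq\lfloor gx\rfloor$. This set is therefore closed, and $\bA\leq g(x+\hat\rho^n(x))$. Thus, for $y>0$ and
\[
\Gamma_n:=\inf_{x\geq0,\ |x|\leq y}\ \max_i\hat\rho^n_i(x),
\]
we have
\begin{equation}\label{eq:sandwich}
\{\Gamma_n<0\}\subseteq\{A^*<yg\}\subseteq\{A^*\leq yg\}\subseteq\{\Gamma_n\leq0\}.
\end{equation}

Let $x$ range over a compact set. By Lemma \ref{le:poisson}, $F_i(\lfloor gx\rfloor)=\psi(g(qx)_i+O(p))$. Moreover $\psi'(s)\leq s^{r-1}$, $np(pg)^{r-1}=1$, and $\psi(s)\sim s^r/r!$ as $s\downarrow0$. Hence, uniformly on compact sets,
\begin{equation}\label{eq:approx}
a/g+f^n(x)-x=\rho^n(x)+O(1/g),\qquad\rho^n\to\rho,\qquad f^n\to f.
\end{equation}

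\step{Step 2: fluctuations.} Put $\xi^n:=\sqrt g(\hat\rho^n-\rho^n)$. By \eqref{eq:approx},
\[
\xi_i^n(x)=\sqrt g\,\big(N_i(f_i^n(x))-f_i^n(x)\big)+O(g^{-1/2}).
\]
The $\psi(\tau_v)$ are independent and uniform on $[0,1]$. Apply Lemma \ref{le:max}$(i)$ to the jumps of $gN_i$ in a deterministic bounded interval of length $h$, with $\theta=1/(2+2\sqrt{hg})$. It shows that the oscillation of $\sqrt g(N_i(s)-s)$ on that interval has mean $O(\sqrt h+g^{-1/2})$. This gives (a) and (b) below, and the central limit theorem for the binomial distribution gives (c).
\begin{itemize}
\item[(a)] The supremum of $|\xi^n|$ over any compact set is bounded in probability.
\item[(b)] If $h_n\to0$, then $\sup_{|x-z|\leq h_n}|\xi^n(x)-\xi^n(z)|\to0$ in probability.
\item[(c)] $\xi^n(z)$ converges in law to a vector of independent centered normal variables with variances $f_i(z)$.
\end{itemize}

\step{Step 3: linearization.} Let $\cD:=\{x\geq0:|x|\leq2|z|\}$. By Lemma \ref{le:limit}$(i)$, $z$ is interior to $\cD$. For $e\in\mathbb R^k$ put
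\[
V_n(e):=\min_{x\in\cD}\max_i(\rho_i^n(x)+e_i),\qquad V(e):=\min_{x\in\cD}\max_i(\rho_i(x)+e_i).
\]
Then $V_n\to V$ uniformly, $V(0)=0$ and $V_n(0)=\Delta_n/g$. For large $n$ the $\rho_i^n$ are convex on $\cD$, because $pg\to0$. So $V_n$ and $V$ are convex. They are non-decreasing, and they increase by $h$ when $h\one$ is added to $e$. Hence all their subgradients are probability vectors.

Let $\ell'$ be a subgradient of $V$ at $0$. For $x\in\cD$ we have $0\geq V(-\rho(x))\geq-\ell'\cdot\rho(x)$. So $\ell'\cdot\rho$ has an interior minimum at $z$, and Lemma \ref{le:limit}$(iii)$ gives $\ell'=\ell$.

Now let $e_n\to0$. Every limit point of subgradients of $V_n$ at $0$, or at $e_n$, is a subgradient of $V$ at $0$, and so equals $\ell$. The difference $V_n(e_n)-V_n(0)$ lies between the scalar products of $e_n$ with two such subgradients. Therefore
\begin{equation}\label{eq:linear}
V_n(e_n)=\Delta_n/g+\ell\cdot e_n+o(|e_n|).
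\end{equation}
As the sequence $e_n$ is arbitrary, this holds uniformly for $|e_n|\leq g^{-1/3}$.

\step{Step 4: conclusion.} Take $y=2|z|$ in Step 1. Put
\[
\omega_n:=\sup_{\cD}|\rho^n-\rho|+g^{-1/3},\qquad\cD_n:=\{x\in\cD:\ \max_i\rho_i(x)\leq2\omega_n\}.
\]
By Lemma \ref{le:limit}$(iii)$ and compactness, $\cD_n$ shrinks to $\{z\}$. By (a), with probability tending to one, both $\hat\rho^n$ and $\rho^n+\xi^n(z)/\sqrt g$ are within $\omega_n$ of $\rho$ on $\cD$. In that case the infima defining $\Gamma_n$ and $V_n(\xi^n(z)/\sqrt g)$ may be restricted to $\cD_n$. By (b) and \eqref{eq:linear},
\[
\sqrt g\,\Gamma_n-\Delta_n/\sqrt g-\ell\cdot\xi^n(z)\to0\qquad\text{in probability}.
\]
By (c), $\sqrt g\,\Gamma_n-\Delta_n/\sqrt g$ converges in law to $N(0,\sigma^2)$, and the distribution functions converge uniformly. So \eqref{eq:sandwich} gives
\[
P(A^*\leq2|z|g)=1-\Phi\big(\Delta_n/(\sigma\sqrt g)\big)+o(1).
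\]
By Lemma \ref{le:gap}$(ii)$, with probability tending to one, either $A^*>(1-\eps)n$ or $A^*\leq L_\eps g$. In the second case we use $\hat\rho^n(\bA/g)\leq0$, (a) and Lemma \ref{le:limit}$(iii)$. They give $|\bA/g-z|\leq\min\{\eps,|z|\}$ outside an event of vanishing probability. Both claims follow.\eop

\subsection{Proof of Theorem \ref{th:ldp}}

We use Mogulskii's theorem \cite[Theorem 5.1.2]{DZ} in its standard form for Poisson processes. Let $\Pi_1,\ldots,\Pi_k$ be independent Poisson processes of unit rate, and let $\Pi^n_i(s):=\Pi_i(gs)/g$. On any interval $[0,T]$, $\Pi^n$ satisfies the large deviation principle in the uniform norm with speed $g$. The rate function is good. It equals $\sum_i\int_0^TH(\varphi_i')$ on restrictions of profiles, and $\infty$ elsewhere. Such a restriction extends to $[0,\infty)$ with slope $1$ at no cost, so we call this rate function $\Lambda$ too.

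\step{Step 1: reduction to profiles.} Fix $y>|\alpha|$ and put $T:=1+\max\{|f(x)|:x\geq0,\ |x|\leq y\}$. The functional
\[
\Gamma(\varphi):=\inf_{x\geq0,\ |x|\leq y}\ \max_i\big(\alpha_i+\varphi_i(f_i(x))-x_i\big)
\]
is Lipschitz in the uniform norm on $[0,T]$. For a profile, $\Gamma(\varphi)\leq0$ if and only if $|z^\varphi|\leq y$.

We keep the notation of Step 1 of Subsection \ref{ss:window}. Let $\Theta_i$ be the $(n_i-a_i+1)$th point of $\Pi_i$, divided by $n_i-a_i$. By the usual representation of uniform order statistics, we may assume that $N_i(s)=\Pi_i^n(\Theta_is)$ for $s\leq T$.

Fix $h\in(0,1)$. The probability that $|\Theta_i-1|>h/(2T)$ is exponentially small in $n$, and $n/g\to\infty$. Outside this event, \eqref{eq:approx} gives $|\Theta_if_i^n(x)-f_i(x)|\leq h$ for all $|x|\leq y$ and large $n$. For $\gamma>2h$, a Poisson tail bound shows that $\Pi_i^n$ grows by more than $\gamma$ on some subinterval of $[0,T]$ of length $h$ with probability at most $(T/h+1)(2\e h/\gamma)^{\gamma g}$. Letting $h\downarrow0$, we obtain
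\[
\frac1g\log P\big(|\Gamma_n-\Gamma(\Pi^n)|>2\gamma\big)\to-\infty\qquad\text{for every }\gamma>0.
\]
By contraction and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ}, $\Gamma_n$ satisfies the large deviation principle with rate function $s\mapsto\inf\{\Lambda(\varphi):\Gamma(\varphi)=s\}$. In view of \eqref{eq:sandwich}, part $(i)$, with weak or strict inequalities, follows from
\begin{equation}\label{eq:infs}
\inf_{\Gamma<0}\Lambda=\inf_{\Gamma\leq0}\Lambda=J_-(y),\qquad\inf_{\Gamma>0}\Lambda=\inf_{\Gamma\geq0}\Lambda=J_+(y).
\end{equation}

\step{Step 2: the first chain in \eqref{eq:infs}.} If $z^\varphi$ exists, Jensen's inequality on the intervals $[0,f_i(z^\varphi)]$ gives
\begin{equation}\label{eq:jensen}
\Lambda(\varphi)\geq I(z^\varphi).
\end{equation}
So $\inf_{\Gamma\leq0}\Lambda\geq J_-(y)$.

Conversely, let $x\geq\alpha$ with $|x|\leq y$ and $I(x)<\infty$. Put $\theta_i:=(x_i-\alpha_i)/f_i(x)$, with $0/0:=0$. For $\eta\in(0,1)$, let $\varphi_i$ have slope $(1-\eta)\theta_i$ on $[0,f_i(x)]$, slope $0$ on the next interval of length $\eta$, and slope $1$ afterwards. Let $x':=\alpha+(1-\eta)(x-\alpha)+h\one$. For small $h>0$ we have $f(x')\leq f(x)+\eta\one$, and also $|x'|\leq y$ because $y>|\alpha|$. Then
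\[
\alpha+\varphi(f(x'))\leq\alpha+(1-\eta)(x-\alpha)<x',
\]
so $\Gamma(\varphi)<0$. As $\eta\downarrow0$, $\Lambda(\varphi)\to I(x)$. Hence $\inf_{\Gamma<0}\Lambda\leq J_-(y)$.

\step{Step 3: the second chain in \eqref{eq:infs}.} By definition, $J_+(y)=\inf_{\Gamma>0}\Lambda$. Let $\varphi$ have finite cost and $\Gamma(\varphi)\geq0$. For $\eta\in(0,1)$ put $\varphi_i^\eta(s):=\varphi_i(s)+\eta\min\{s,T\}$. Suppose $\Gamma(\varphi^\eta)\leq0$. Then some $x$ with $|x|\leq y$ satisfies
\[
\alpha+\varphi(f(x))+\eta f(x)\leq x.
\]
By Lemma \ref{le:limit}$(i)$, $f(x)>0$. So $\Gamma(\varphi)<0$, a contradiction. Thus $\Gamma(\varphi^\eta)>0$. Since $H(s+\eta)\leq2H(s)+O(1)$, dominated convergence gives $\Lambda(\varphi^\eta)\to\Lambda(\varphi)$ as $\eta\downarrow0$. This proves \eqref{eq:infs}.

\step{Step 4: proof of $(ii)$.} We first show that $J_\pm$ are bounded. Clearly $J_-(y)\leq I(\alpha)=|f(\alpha)|$. For $J_+$, let $T'>0$ bound $|f|$ on the compact set $\{\rho\leq0\}$. Let each $\varphi_i$ have slope $\theta\geq1$ on $[0,T']$ and slope $1$ afterwards. A solution of $x=\alpha+\varphi(f(x))$ lies in $\{\rho\leq0\}$, and so satisfies $x\geq\theta f(x)\geq\theta f(\alpha)$. As $f(\alpha)\neq0$, this is impossible for large $\theta$. For such $\theta$ we get $J_+(y)\leq kT'H(\theta)$ for all $y$.

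Take $L\geq L_\eps$ with $L>|\alpha|$, so large that $\delta^2\eps^2L/64$ exceeds both bounds. By Lemma \ref{le:gap}$(ii)$, the event $\{Lg\leq A^*\leq(1-\eps)n\}$ is exponentially less likely than each of $\{A^*\leq Lg\}$ and $\{A^*\geq Lg\}$. So the limits in $(ii)$ exist and equal $-J_-(L)$ and $-J_+(L)$. In particular, these values are the same for all large $L$.

\step{Step 5: proof of $(iii)$.} The infimum of a good rate function over a non-empty closed set is attained, and $\Lambda$ vanishes only at the identity profile $\mathrm{id}$. By \eqref{eq:infs}, $J_-(y)>0$ if $\Gamma(\mathrm{id})>0$, and $J_+(y)>0$ if $\Gamma(\mathrm{id})<0$. The first case occurs if $\Delta>0$, or if $\Delta<0$ and $y<|z|$. The second occurs if $\Delta<0$ and $y>|z|$, by Lemma \ref{le:limit}$(ii)$.\eop

\subsection{Proof of Proposition \ref{pr:sellke}}\label{ss:prop}

Start from $\cB_0:=\cS$, and obtain $\cB_{j+1}$ by adding to $\cB_j$, for each $i$, the nodes $v\in G_i$ with $\psi(\tau_v)\leq F_i(\bB_j)$. This sequence stabilizes at a closed set. By induction, every closed set contains every $\cB_j$. So the limit is the smallest closed set.

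Now fix deterministic sets $\cS=\cB_0\subseteq\cdots\subseteq\cB_h$, and put $\cB_{-1}:=\emptyset$. These are the active sets of the graph process after $0,\ldots,h$ rounds exactly when the following conditions hold:
\begin{itemize}
\item each $v\in\cB_{j+1}\setminus\cB_j$, $0\leq j<h$, has at least $r$ neighbors in $\cB_j$ and fewer than $r$ in $\cB_{j-1}$;
\item each $v\notin\cB_h$ has fewer than $r$ neighbors in $\cB_{h-1}$.
\end{itemize}
The condition for $v$ involves only edges from $v$ to nodes of strictly earlier rounds. Different nodes thus involve disjoint sets of edges, so the conditions are independent. For $v\in G_i$ their probabilities are $F_i(\bB_j)-F_i(\bB_{j-1})$ and $1-F_i(\bB_{h-1})$, respectively. The threshold construction produces $\cB_0,\ldots,\cB_h$ with the same product of probabilities.\eop

\subsection{Proofs of Lemmas \ref{le:poisson}--\ref{le:limit}}\label{ss:lemmas}

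\step{Proof of Lemma \ref{le:poisson}.} A Bernoulli variable of mean $q_{ij}$ is stochastically dominated by a Poisson variable of mean $-\log(1-q_{ij})\leq q_{ij}/(1-m_i)$. This gives the upper bound.

For the lower bound, tile $[0,(qu)_i]$ with $u_j$ intervals of length $q_{ij}$ for each $j$, and take a Poisson process of unit rate. The intervals are occupied independently, with probabilities at most their lengths. So $F_i(u)$ is at least the probability that $r$ or more are occupied. Scan from the left, and after finding a point jump to the end of its interval. The waiting times are independent standard exponentials, and each jump has length at most $m_i$. So we find $r$ occupied intervals whenever the first $r$ waiting times sum to less than $(qu)_i-(r-1)m_i$.\eop

\step{Proof of Lemma \ref{le:hazard}.} We may assume $s'>s$. Then $s<D/\eta$, so $s'\leq D/\eta$, and also $s'-s\leq D$. Since $1-\psi(h)\geq\e^{-h}$, the hazard rate $\psi'(h)/(1-\psi(h))$ is at most $h^{r-1}$. The conditional probability is at most the integral of this rate over $[s,s']$, hence at most $D(D/\eta)^{r-1}$.\eop

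\step{Proof of Lemma \ref{le:max}.} $(i)$ Let $\cT:=\{s:\mu(s)\leq h\}$, an initial interval of $[0,1]$. Then $\sum_v\gamma_vP(T_v\in\cT)\leq h$. Let $\epsilon_v$ be independent uniform signs. By symmetrization \cite[Lemma 6.3]{LT}, the expectation in $(i)$ is at most
\[
E\exp\Big(2\theta\sup_{s\in\cT}\Big|\sum_v\epsilon_v\gamma_v1\{T_v\leq s\}\Big|\Big).
\]
Given the $T_v$, the sums here are partial sums of $Z:=\sum_v\epsilon_v\gamma_v1\{T_v\in\cT\}$, taken in the order of the $T_v$. By L\'evy's inequality \cite[Proposition 2.3]{LT}, the tail of their largest absolute value is at most twice the tail of $|Z|$. So the expectation is at most
\[
2E\e^{2\theta|Z|}\leq4\prod_v\Big(1+P(T_v\in\cT)\big(\cosh(2\theta\gamma_v)-1\big)\Big)\leq4\e^{4\theta^2h}.
\]
In the last step we used $\cosh s-1\leq s^2$ for $|s|\leq1$.

$(ii)$ Split the values of $s$ according to $(j-1)/\eta^2\leq\mu(s)\leq j/\eta^2$, $j\geq1$. Part $(i)$ with $\theta=\eta/8$ gives
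\[
E\e^{\eta K/8}\leq1+\sum_{j\geq1}4\e^{j/16-(j-1)/8}\leq1+64\e^{1/8}\leq75.
\]
\eop

\step{Proof of Lemma \ref{le:gap}.} $(i)$ Write $\cK=\cK(x)$. Since $(qx)_i\leq p|x|$ for all $i$, condition \eqref{eq:cut} gives
\[
\sum_{i\in\cK}(n_i-x_i)\geq\delta(n-|x|)/2\geq\delta\zeta n/2.
\]
Let $\pi:=\psi(\delta p|x|/4)$. The sum in the statement is at least $\pi\sum_\cK n_i-\sum_\cK x_i$. If $\pi\geq1-\delta\zeta/4$, this is at least $\delta\zeta n/4$, and we are done. Otherwise $p|x|$ is bounded in terms of $r,\delta,\zeta$, so $\pi\geq c_1(p|x|)^r$ with $c_1=c_1(r,\delta,\zeta)>0$. By \eqref{eq:g}, the sum is then at least
\[
\big(\tfrac12c_1\delta\zeta(|x|/g)^{r-1}-1\big)|x|,
\]
which exceeds $|x|$ if $L_\zeta$ is large.

$(ii)$ Given $x\in\prod_i[0,n_i]$, put $s_i:=x_i/n_i$. Let $\theta$ be the point of $[\min s_i,\max s_i]$ nearest to $1/2$. Then $\theta\geq|x|/(2n)$ and $1-\theta\geq(n-|x|)/(2n)$. By irreducibility there is a walk of positive length, along positive entries of $Q$, from a maximizer of $s_i$ to a minimizer. It has a step from $j$ to $i$ with $s_j\geq\theta\geq s_i$. The corresponding term in \eqref{eq:cut} is at least $q_{ij}n_in_j|x|(n-|x|)/(4n^2)$. This proves $\delta$-connectedness for large $n$.

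Put $\gamma:=\delta\zeta/4$, and fix an integer vector $u\in\prod_i[0,n_i]$ with $Lg\leq|u|\leq(1-\zeta)n$. Let $X$ count the nodes $v\in G_i$, $i\in\cK(u)$, that are seeds or satisfy $\psi(\tau_v)\leq F_i(u)$. If $\bA=u$, then $X\leq\sum_{\cK(u)}u_i$. For large $n$, Lemma \ref{le:poisson} gives $F_i(u)\geq\psi((qu)_i/2)$ for $i\in\cK(u)$. So $EX\geq\sum_{\cK(u)}u_i+\gamma|u|$ by $(i)$. By \eqref{eq:chernoff},
\[
P(\bA=u)\leq\exp\Big(-\frac{\gamma^2|u|}{2(1+\gamma)}\Big)\leq\e^{-\gamma^2|u|/4}.
\]
At most $(j+1)^k$ such vectors have $|u|=j$. Summing over $j\geq Lg$ completes the proof.\eop

\step{Proof of Lemma \ref{le:limit}.} $(i)$ The support of $x$ is not empty, since $\alpha\neq0$. If it contains $j$ and $Q_{ij}>0$, then $f_i(x)>0$, so it contains $i$. The claim follows by irreducibility.

$(ii)$ Let $\rho(x)<0$. By convexity, $\rho<0$ on the segment from $z$ to $x$, except at $z$. Also $z\leq\alpha+f(x)<x$, and
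\[
Df(z)(x-z)\leq f(x)-f(z)<x-z.
\]
As $Df(z)$ is non-negative and $x-z>0$, its spectral radius is less than $1$.

$(iii)$ The convex set $\{e:e\geq\rho(x)\text{ for some }x\geq0\}$ misses the open negative orthant. By separation, there is a probability vector $\ell$ with $\ell\cdot\rho\geq0$ everywhere. Equality holds at $z>0$, so $\ell^{\mathsf T}Df(z)=\ell^{\mathsf T}$. The matrix $Df(z)$ has the same positive entries as $Q$. By the Perron--Frobenius theorem, $\ell$ is positive and unique.

Now let $\rho(x)\leq0$. Then $\rho(x)=0$, and the convex function $\ell\cdot\rho$ vanishes on the segment from $z$ to $x$. Since $s\mapsto s^r$ is strictly convex, $Qx=Qz$. Hence $x=\alpha+f(x)=\alpha+f(z)=z$.\eop

\subsection{Proof of Proposition \ref{pr:explicit}}

For $x$ near $z$, let $\theta(x)$ be the diagonal matrix with entries $\theta_i(x):=(x_i-\alpha_i)/f_i(x)$. Then $\theta(z)$ is the identity. By Lemma \ref{le:limit} we can choose $\cU$ so that, on $\cU$, we have $x>\alpha$ and $\theta(x)Df(x)$ has spectral radius less than $1$.

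For $x\in\cU$, let $\varphi_i$ have slope $\theta_i(x)$ on $[0,f_i(x)]$ and slope $1$ afterwards. Then $\Lambda(\varphi)=I(x)$ and $z^\varphi\leq x$. By convexity,
\[
0\leq x-z^\varphi=\theta(x)\big(f(x)-f(z^\varphi)\big)\leq\theta(x)Df(x)(x-z^\varphi),
\]
which forces $z^\varphi=x$. So $J_+(y)$ is at most the stated infimum. In particular, $J_+(y)\to0$ as $y\downarrow|z|$.

For the converse it is therefore enough to consider profiles of small cost. Since the rate function is good, these are uniformly close to $\mathrm{id}$ on any given compact interval. For such a profile, $z^\varphi$ lies below a fixed point near $z$ at which $\rho<0$. It also lies above the $j$th iterate of $x\mapsto\alpha+\varphi(f(x))$ from $0$, which is near $z$ if $j$ is fixed and large and the cost is small enough. Hence $z^\varphi\in\cU$, and \eqref{eq:jensen} gives the reverse inequality.\eop

\end{document}
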